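\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\dl}{d\log}

\begin{document}

\title[PSOPs and the Bures $\beta$-ensemble]{Partial-skew-orthogonal polynomials and a matrix model for the Bures $\beta$-ensemble with its edge limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bures measure on real, complex or quaternionic density matrices leads to a gas of eigenvalues with pair factor $|x-y|^\beta(x+y)^{-\beta/2}$, where $\beta=1,2,4$. Its local statistics have been accessible only for $\beta=2$, through Pfaffian formulae. We apply the partial-skew-orthogonal polynomials (PSOPs) of Chang, He, Hu and Li to a random discrete measure in place of a fixed weight. For every $\beta>0$ this produces an $N\times N$ matrix, built from $2N-1$ independent gamma and beta variables, whose eigenvalues form this gas. Both edges of the spectrum are then determined for every $\beta>0$. The smallest eigenvalues converge to the spectrum of a random cubic string, driven by a Brownian motion and loaded with a random mass at one end. The largest eigenvalues converge to the spectrum of the stochastic Airy operator. In particular, we obtain the limit laws of the extreme eigenvalues of real and quaternionic Bures states.
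\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Dyson index} $\beta$ plays two roles in random matrix theory. It labels the symmetry class of a matrix, and it is the inverse temperature of the gas of eigenvalues. Determinants and Pfaffians describe the classical gases at $\beta=1,2,4$. The other temperatures became accessible when Dumitriu and Edelman \cite{DE} realized the Hermite and Laguerre gases by sparse matrices with independent entries, and Killip and Nenciu \cite{KN} did so for the circular and Jacobi gases. Following a proposal of Edelman and Sutton \cite{ES}, the edges of the spectrum were then identified with random differential operators \cite{RR,RRV}.

The Bures metric \cite{Bu} is a standard distance between quantum states, and its volume element is a standard model of a random state \cite{Ha,SZ}. After the constraint on the trace is removed, the eigenvalues $0<x_1<\cdots<x_N$ have the density
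\begin{equation}\label{bures}
\frac1{Z_N(\alpha)}\prod_{i<j}\frac{(x_j-x_i)^\beta}{(x_i+x_j)^{\beta/2}}\prod_{j=1}^Nx_j^{\alpha-1}e^{-x_j}.
\end{equation}
Here $\beta=1,2,4$ for real, complex and quaternionic states. The value $\alpha=\frac12$ belongs to states of full rank, and larger values arise for states of lower rank. For arbitrary $\alpha,\beta>0$ we call \eqref{bures} the \emph{Bures $\beta$-ensemble}.

Much is known for $\beta=2$. Forrester and Kieburg \cite{FK} found a Pfaffian point process tied to the Cauchy two-matrix model \cite{BGS2}. Its hard edge was computed by Forrester and Li \cite{FL}, its gap probabilities were studied in \cite{WW}, and recent work treats spectral moments and entropies \cite{HWWF,WHW}. These methods need the first power of $\prod_{i<j}(x_j-x_i)/(x_i+x_j)$, which is Schur's Pfaffian. The results beyond the complex case are of a global kind. They include volumes and the limiting density \cite{SZ,SZ2}, a dense matrix model for real states \cite{OSZ}, and large deviations of the purity \cite{BN}. The general theory of gases with an extra mean-field interaction \cite{BGK} assumes that this interaction is regular, whereas $\log(x+y)$ is singular at the hard edge.

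This leaves two questions. Does \eqref{bures} have a model of Dumitriu--Edelman type? What are its edge statistics when $\beta\ne2$? To the best of our knowledge both have remained open, and even the existence of a limit law for the smallest eigenvalue of a real Bures state was not known.

Our tool is the family of partial-skew-orthogonal polynomials (PSOPs) of Chang, He, Hu and Li \cite{CHHL}. Their idea is to border a skew-symmetric moment matrix of odd order by a vector of single moments. The Pfaffians $\tau_n$ of both parities then form one sequence. In \cite{CHHL} the weight is deformed and the $\tau_n$ solve integrable lattices. We take the weight to be a random measure with $N$ atoms, and use the ratios of the $\tau_n$ as coordinates. The interaction in \eqref{bures} is a power of $\tau_N$, up to the masses of the atoms. So it factorizes in these coordinates, whatever the power is.

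Both questions are answered for all $\alpha,\beta>0$. The matrix model is given in Theorem \ref{th:model}. The hard edge is found in Theorem \ref{th:hard}, where the limit is a random operator of third order. The soft edge is found in Theorem \ref{th:soft}.

Several ingredients come from earlier work. Attaching random masses to the eigenvalues and computing a Jacobian is the method of \cite{DE}. The correspondence between discrete measures and discrete cubic strings is due to Lundmark, Szmigielski and their coauthors \cite{LS,KLS,HLS}. Its Pfaffian form is developed in \cite{CHLZ,Ch}, and the related Cauchy biorthogonal polynomials in \cite{BGS1}. Our Section \ref{sec:psop} is a version of that correspondence. The inversion of a bidiagonal matrix at the hard edge follows \cite{RR}, and the estimates at the soft edge are modelled on \cite{RRV}. The new points are the Jacobian, the independence of the coordinates, and the two limit theorems.

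We proceed as follows. Section \ref{sec:psop} derives a factorization from the PSOPs. Section \ref{sec:model} turns it into the matrix model. Section \ref{sec:edge} treats the two edges, and Section \ref{sec:conc} lists what remains open. Two appendices state the quoted facts on Pfaffians and on the stochastic Airy operator.

\section{Partial-skew-orthogonal polynomials of a discrete measure}\label{sec:psop}

Throughout the paper $\theta=\beta/2$, and matrices are indexed by $0,\dots,N-1$. We write
\[
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \Sigma(x)=\prod_{i<j}(x_i+x_j).
\]
In this section we fix $0<x_1<\cdots<x_N$ and $w_1,\dots,w_N>0$, and put $\mu=\sum_jw_j\delta_{x_j}$.

\subsection{One family for both parities}
For real polynomials $f,g$ define $\ell(f)=\int f\,d\mu$ and
\[
\langle f,g\rangle=\iint\frac{y-x}{x+y}f(x)g(y)\,d\mu(x)d\mu(y),\qquad
(f,g)=\iint\frac{2f(x)g(y)}{x+y}\,d\mu(x)d\mu(y).
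\]
The first form is skew-symmetric. The second is positive definite in degrees below $N$, because $(f,f)=2\int_0^\infty\big(\sum_jw_jf(x_j)e^{-tx_j}\big)^2dt$. They are linked by
\begin{equation}\label{link}
(zf,g)=\ell(f)\ell(g)-\langle f,g\rangle .
\end{equation}
As in \cite{CHHL}, introduce the Pfaffian entries
\[
\Pf(i,j)=\langle z^i,z^j\rangle,\quad \Pf(d_0,i)=\ell(z^i),\quad \Pf(i,z)=z^i,\quad \Pf(d_0,z)=0,
\]
and define the monic PSOPs $P_n$ by
\begin{align*}
\tau_n&=\Pf(0,\dots,n-1),& \tau_nP_n&=\Pf(0,\dots,n,z)&&(n\text{ even}),\\
\tau_n&=\Pf(d_0,0,\dots,n-1),& \tau_nP_n&=\Pf(d_0,0,\dots,n,z)&&(n\text{ odd}).
\end{align*}
By \eqref{tau-sum}, all of $\tau_0=1,\tau_1,\dots,\tau_N$ are positive, and
\begin{equation}\label{tauN}
\tau_N=\frac{\Delta(x)^2}{\Sigma(x)}\prod_jw_j .
\end{equation}
Put $\nu_n=\tau_{n+1}/\tau_n$ for $0\le n<N$. In particular $\nu_0=\sum_jw_j$. The next lemma is the partial-skew-orthogonality of \cite{CHHL}, together with the values of $\ell$.

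\begin{lemma}\label{lem:psop}
Let $n<N$ and $\deg f\le n$. If $n$ is even, then $\langle P_n,f\rangle=0$ and $\ell(P_n)=\nu_n$. If $n$ is odd, then $\langle P_n,f\rangle=-\nu_n\ell(f)$ and $\ell(P_n)=0$.
\end{lemma}
\begin{proof}
Let $m\le n$, and expand each Pfaffian along its last index. For even $n$,
\[
\tau_n\langle P_n,z^m\rangle=\Pf(0,\dots,n,m)=0,\qquad \tau_n\ell(P_n)=-\Pf(0,\dots,n,d_0)=\tau_{n+1}.
\]
For odd $n$,
\[
0=\Pf(d_0,0,\dots,n,m)=\tau_{n+1}\ell(z^m)+\tau_n\langle P_n,z^m\rangle,
\]
and $\tau_n\ell(P_n)=-\Pf(d_0,0,\dots,n,d_0)=0$.
\end{proof}

Adding two neighbours removes the dependence on parity.

\begin{coro}\label{cor:q}
Let $q_0=P_0/\nu_0$ and $q_n=P_n/\nu_n+P_{n-1}/\nu_{n-1}$ for $1\le n<N$. Then $\ell(q_n)=1$, and
\begin{equation}\label{T}
(zq_m,q_n)=T_{mn},\qquad\text{where}\quad T_{mn}=1+\sgn(m-n).
\end{equation}
\end{coro}
\begin{proof}
Exactly one of $n,n-1$ is even. So Lemma \ref{lem:psop} gives $\ell(q_n)=1$, and $\langle q_n,f\rangle=-\ell(f)$ for $\deg f<n$. Hence $\langle q_m,q_n\rangle=\sgn(n-m)$. Now use \eqref{link}.
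\end{proof}

\subsection{A bidiagonal factorization}
Let $p_0,\dots,p_{N-1}$ be the orthonormal polynomials of $(\cdot,\cdot)$. Write the leading coefficient of $p_n$ as $\varrho_n^{-1/2}>0$, and set
\begin{equation}\label{ac}
a_n=\frac{\nu_n}{\sqrt{\varrho_n}},\qquad c_0=0,\qquad c_n=\frac{\sqrt{\varrho_n}}{\nu_{n-1}}\quad(n\ge1).
\end{equation}
Let $B$ be the lower bidiagonal matrix with $B_{nn}=a_n$ and $B_{n,n-1}=c_n$.

\begin{lemma}\label{lem:fact}
We have $p_n=a_nq_n+c_nq_{n-1}$. The matrix
\begin{equation}\label{L}
L=BTB^\top
\end{equation}
has the eigenvalues $x_1,\dots,x_N$.
\end{lemma}
\begin{proof}
Write $p_n=\sum_{k\le n}\gamma_kq_k$. Comparing leading coefficients gives $\gamma_n=a_n$. By \eqref{T},
\[
(zq_m,p_n)=\gamma_m+2\sum_{k<m}\gamma_k .
\]
The left side vanishes for $m\le n-2$, and equals $\sqrt{\varrho_n}/\nu_{n-1}$ for $m=n-1$. This proves the first claim, and therefore $L_{mn}=(zp_m,p_n)$. The $p_n$ form an orthonormal basis of the functions on $\{x_1,\dots,x_N\}$. Thus $zp_m=\sum_nL_{mn}p_n$ on this set, and $L$ represents multiplication by $z$.
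\end{proof}

\begin{coro}\label{cor:three}
The following identities hold:
\[
\sum_jx_j=\sum_{n}(a_n+c_n)^2,\qquad \prod_jx_j=\prod_na_n^2,\qquad \tau_N=\nu_0^N\prod_{n=1}^{N-1}(a_nc_n)^{N-n}.
\]
\end{coro}
\begin{proof}
All entries of the symmetric part of $T$ equal $1$, and $\det T=1$. This gives the first two identities. For the third, use $a_nc_n=\nu_n/\nu_{n-1}$ and $\tau_N=\prod_n\nu_n$.
\end{proof}

\section{PSOPs and a matrix model with independent entries}\label{sec:model}

We now regard the construction as a smooth map
\[
\Phi:(x,w)\longmapsto(\nu_0,a_0,\dots,a_{N-1},c_1,\dots,c_{N-1})\in(0,\infty)^{2N}.
\]

\subsection{The change of variables}

\begin{lemma}\label{lem:jac}
In logarithmic coordinates $\Phi$ has a constant Jacobian:
\begin{equation}\label{jac}
\prod_{j=1}^N\dl x_j\,\dl w_j=2^N\,\dl\nu_0\prod_{n=0}^{N-1}\dl a_n\prod_{n=1}^{N-1}\dl c_n .
\end{equation}
\end{lemma}
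\begin{proof}
We pass through the moments $\ell_n=\ell(z^n)$ and $s_n=(z^n,z^n)$, where $0\le n<N$.

\emph{Step 1: from $(s,\ell)$ to $(\varrho,\nu)$.} Put $I_{ij}=(z^i,z^j)$. By \eqref{link}, $I_{i+1,j}+I_{i,j+1}=2\ell_i\ell_j$, and in particular $I_{i,i+1}=\ell_i^2$. Moving along an antidiagonal, we see that $I_{ij}$ with $i<j\le n$ is a polynomial in the $s_k,\ell_k$ with $k<n$. Order the moments as $s_0,\ell_0,s_1,\ell_1,\dots$. Since $\varrho_n$ is the ratio of two consecutive Gram determinants,
\[
\varrho_n=s_n+(\text{a rational function of the earlier moments}).
\]
By \eqref{T}, the monic polynomial $Q_n=\nu_nq_n$ is the unique solution of $(z^{i+1},Q_n)=0$ for $0\le i<n$. This linear system is nonsingular and involves only the moments that precede $\ell_n$. Therefore
\[
\nu_n=\ell(Q_n)=\ell_n+(\text{a rational function of the earlier moments}).
\]
So the map $(s,\ell)\mapsto(\varrho,\nu)$ has Jacobian $1$.

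\emph{Step 2: from $(x,w)$ to $(s,\ell)$.} Let $F_k(z)=\sum_jw_jx_j^k/(z+x_j)$. The differentials of $\ell_k$ and $s_k$ both have the form
\[
\sum_j\big(f(x_j)\,dw_j+w_jf'(x_j)\,dx_j\big),
\]
with $f=z^k$ and $f=4z^kF_k(z)$ respectively. Multiply these $2N$ functions by $A(z)=\prod_j(z+x_j)$. They become polynomials of degree below $2N$. The confluent Vandermonde determinant then gives
\[
\left|\frac{\partial(s,\ell)}{\partial(x,w)}\right|=4^N\,\frac{\Delta^4\prod_jw_j}{\prod_jA(x_j)^2}\,|\det C|,
\]
where $C$ is the coefficient matrix of the polynomials $z^kA$ and $z^kF_kA$, $0\le k<N$.

The $z^kA$ are monic of degrees $N,\dots,2N-1$. So $|\det C|$ is the absolute determinant of the coefficients of the remainders of $z^kF_kA$ modulo $A$. At $z=-x_j$ these remainders take the values $(-x_j^2)^kw_jA'(-x_j)$. The Vandermonde determinant of the $x_j^2$ is $\Delta\Sigma$, and $\prod_j|A'(-x_j)|=\Delta^2$. Dividing by the Vandermonde determinant of the nodes $-x_j$, we get $|\det C|=\Delta^2\Sigma\prod_jw_j$. Finally $\prod_jA(x_j)=2^N\Sigma^2\prod_jx_j$, so that
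\[
\left|\frac{\partial(s,\ell)}{\partial(x,w)}\right|=\frac{\Delta^6\prod_jw_j^2}{\Sigma^3\prod_jx_j^2}=\frac{\tau_N^3}{\prod_jx_j^2w_j}.
\]

\emph{Step 3.} We have $\prod_n\nu_n=\tau_N$. By \eqref{ac} and Corollary \ref{cor:three}, also $\prod_n\varrho_n=\tau_N^2/\prod_jx_j$. Steps 1 and 2 therefore give
\[
\prod_n\dl\varrho_n\,\dl\nu_n=\prod_j\dl x_j\,\dl w_j .
\]
In logarithms, the map $(\nu_0,\varrho_0,\varrho_1,\nu_1,\varrho_2,\nu_2,\dots)\mapsto(\nu_0,a_0,c_1,a_1,c_2,a_2,\dots)$ is linear and triangular. Its determinant is $\pm2^{-N}$.
\end{proof}

\begin{lemma}\label{lem:bij}
The map $\Phi$ is a diffeomorphism onto $(0,\infty)^{2N}$.
\end{lemma}
\begin{proof}
The matrix $L$ determines $x$. Let $v$ be the vector with entries $v_n=\ell(p_n)=a_n+c_n$. On the support of $\mu$ we have $fp_0=\sum_nf(L)_{0n}p_n$, and $p_0=v_0/\nu_0$. Hence $\ell(f)=\nu_0(f(L)v)_0/v_0$ for every polynomial $f$. This determines $w$, so $\Phi$ is injective. It is a local diffeomorphism by Lemma \ref{lem:jac}.

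Suppose that $\Phi(x,w)$ stays in a compact set. By Corollary \ref{cor:three}, the $x_j$ stay in a compact subset of $(0,\infty)$, the $w_j$ are bounded, and $\tau_N$ is bounded away from zero. By \eqref{tauN}, the $w_j$ and the gaps $x_{j+1}-x_j$ are then bounded away from zero. So $\Phi$ is proper. Its image is open and closed, hence equal to $(0,\infty)^{2N}$.
\end{proof}

\subsection{Independence of the coordinates}
Write $\mathrm{Gamma}(r)$ for the law with density $t^{r-1}e^{-t}/\Gamma(r)$. Let $x$ have the density \eqref{bures}, and let $w_1,\dots,w_N$ be $\mathrm{Gamma}(\theta)$ variables, independent of each other and of $x$. By \eqref{tauN}, the joint law is
\[
\frac{1}{Z_N(\alpha)\Gamma(\theta)^N}\;\tau_N^{\theta}\Big(\prod_jx_j\Big)^{\alpha}e^{-\sum_jx_j-\nu_0}\prod_j\dl x_j\,\dl w_j .
\]
Corollary \ref{cor:three} and Lemmas \ref{lem:jac} and \ref{lem:bij} transform it into $2^N/(Z_N(\alpha)\Gamma(\theta)^N)$ times the product measure
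\begin{multline*}
\nu_0^{\theta N}e^{-\nu_0}\dl\nu_0\cdot a_0^{2\alpha}e^{-a_0^2}\dl a_0\\
\times\prod_{n=1}^{N-1}a_n^{2\alpha+\theta(N-n)}c_n^{\theta(N-n)}e^{-(a_n+c_n)^2}\dl a_n\,\dl c_n .
\end{multline*}
Substitute $G_n=(a_n+c_n)^2$ and $b_n=c_n/(a_n+c_n)$. For $n\ge1$ we have $\dl a_n\,\dl c_n=\frac12\dl G_n\,db_n/(b_n(1-b_n))$, so each factor splits into a gamma and a beta density. Integrating all factors also gives $Z_N(\alpha)$. We have arrived at the model.

\begin{theorem}\label{th:model}
Let $\alpha,\beta>0$. Take $b_0=0$ and independent random variables $G_0\sim\mathrm{Gamma}(\alpha)$ and
\[
G_n\sim\mathrm{Gamma}\big(\alpha+\theta(N-n)\big),\qquad b_n\sim\mathrm{Beta}\big(\theta(N-n),\,2\alpha+\theta(N-n)\big)
\]
for $1\le n<N$. Let $B$ be lower bidiagonal with $a_n=\sqrt{G_n}(1-b_n)$ and $c_n=\sqrt{G_n}\,b_n$. Then the eigenvalues of $L=BTB^\top$ are positive and simple, and they have the density \eqref{bures}. Moreover,
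\begin{equation}\label{Z}
Z_N(\alpha)=\prod_{k=0}^{N-1}\frac{\Gamma(\theta k+\theta)\,\Gamma(\alpha+\theta k)\,\Gamma(2\alpha+\theta k)}{\Gamma(\theta)\,\Gamma(2\alpha+2\theta k)} .
\end{equation}
\end{theorem}

\begin{remark}
Let $S$ be the lower shift matrix. Then $T=(I-S)^{-1}(I+S)$. So the $x_j$ are also the eigenvalues of the pencil $(I+S)B^\top B-x(I-S)$, which has four diagonals. This reflects the four-term recurrence of \cite{CHHL}. The matrix $T$ appears in the theory of Novikov peakons \cite{HLS}. The constant \eqref{Z} is a by-product here; its fixed-trace form goes back to Sommers and \.Zyczkowski \cite{SZ}.
\end{remark}

Above the diagonal, the only nonzero entries of $L$ are $L_{n-1,n}=a_{n-1}c_n$. Also $L+L^\top=2vv^\top$ with $v_n=\sqrt{G_n}$. Hence
\begin{equation}\label{DTD}
L=G^{1/2}(T+E)\,G^{1/2},\qquad G=\diag(G_n),
\end{equation}
where $E$ is tridiagonal and skew-symmetric, with $E_{n-1,n}=(1-b_{n-1})b_n$.

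\section{Two random operators as edge limits}\label{sec:edge}

In this section $\alpha$ and $\beta$ are fixed and $N\to\infty$. The letters $c,C$ denote positive constants that do not depend on $N$.

\subsection{At the hard edge}

\begin{define}\label{def:string}
Let $W$ be a standard Brownian motion, and let $\gamma\sim\mathrm{Gamma}(\alpha)$ be independent of $W$. Put $\kappa=4\alpha/\beta$. For $0<s\le1$ let
\begin{gather*}
\pi(s)=s^{\kappa}\exp\Big(\frac2{\sqrt\beta}W\Big(\log\frac1s\Big)\Big),\qquad y(s)=\int_0^s\pi(u)\,du,\\
m(ds)=\frac8\beta\,\frac{ds}{s\,\pi(s)^2}+\frac1\gamma\,\delta_1(ds).
\end{gather*}
With the convention $s_0=0=y(0)$, define
\begin{equation}\label{D}
\D(z)=1+\sum_{r\ge1}(-z)^r\int_{0<s_1<\cdots<s_r\le1}\ \prod_{i=1}^r\big(y(s_i)-y(s_{i-1})\big)^2m(ds_i).
\end{equation}
\end{define}

The characteristic polynomial of $L$ has an expansion of the same form. Put
\[
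\pi_n=\prod_{j=1}^n\frac{c_j}{a_j},\qquad y_n=\sum_{j=n}^{N-1}\pi_j,\qquad g_n=\frac1{a_n^2\pi_n^2}.
\]
For $0<s\le1$ write $k=\lceil Ns\rceil$, $n=N-k$ and $\hat s=k/N$. Define the step functions $\pi^N(s)=\pi_n$ and $y^N(s)=y_n/N$, so that $y^N(s)=\int_0^{\hat s}\pi^N$. Let $m^N$ have the atom $g_0=1/G_0$ at $s=1$, and on $(0,1-1/N]$ the density
\[
Ng_n=\frac k{a_n^2}\cdot\frac1{\hat s\,\pi^N(s)^2}.
\]

\begin{lemma}\label{lem:DN}
The polynomial $\D_N(z)=\prod_j\big(1-z/(N^2x_j)\big)$ is given by \eqref{D} with $y^N,m^N$ in place of $y,m$.
\end{lemma}
\begin{proof}
Let $J=\diag((-1)^n)$. Since $JSJ=-S$, we have $JT^{-1}J=T$. The matrix $R=JB^{-1}J$ is lower triangular, with $R_{jn}=\pi_j\sqrt{g_n}$ for $j\ge n$. Therefore $M=JL^{-1}J=R^\top TR$ has the entries
\[
M_{nn'}=\sqrt{g_ng_{n'}}\sum_{j\ge n,\ j'\ge n'}\pi_jT_{jj'}\pi_{j'}=\sqrt{g_ng_{n'}}\,\big(y_{n'}^2-(y_{n'}-y_n)_+^2\big).
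\]
Consider the principal minor with indices $n_1<\cdots<n_r$. Take out the factors $\sqrt{g_n}$, and subtract the first row from the others. The last column then has a single nonzero entry, and its cofactor is triangular. So the minor equals
\[
g_{n_1}\cdots g_{n_r}\;y_{n_r}^2\prod_{i<r}(y_{n_i}-y_{n_{i+1}})^2 .
\]
Now expand $\det(I-zM/N^2)$ in principal minors. In \eqref{D}, configurations with two equal values of $\hat s$ contribute zero, so the two expansions agree.
\end{proof}

\begin{lemma}\label{lem:pi}
The function $\log\pi^N$ converges in law to $\log\pi$, locally uniformly on $(0,1]$. For each $\varepsilon>0$, the ratio $k/a_n^2$ tends to $8/\beta$ in probability, uniformly in $\varepsilon N\le k<N$. Moreover, let $\eta=\min(\kappa,1/8)$. There is a tight sequence $K_N$ such that
\begin{equation}\label{KN}
K_N^{-1}\hat s^{\kappa+\eta}\le\pi^N(s)\le K_N\hat s^{\kappa-\eta}\quad(0<s\le1),\qquad \max_{n\ge1}\frac k{a_n^2}\le K_N .
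\end{equation}
\end{lemma}
\begin{proof}
The variables $\log(c_n/a_n)$ are independent. With $k=N-n$, each is the logarithm of a ratio of independent $\mathrm{Gamma}(\theta k)$ and $\mathrm{Gamma}(\theta k+2\alpha)$ variables. Its mean, variance and fourth central moment are therefore
\[
-\frac\kappa k+O(k^{-2}),\qquad \frac4{\beta k}+O(k^{-2}),\qquad O(k^{-2}).
\]
The functional central limit theorem gives the first claim.

Next, $\E\log\pi_n=\kappa\log(k/N)+O(1)$. The centred sum $X_n=\log\pi_n-\E\log\pi_n$ has variance at most $C(1+\log(N/k))$. By Kolmogorov's inequality, for $j\ge0$,
\[
\mathbb P\Big(\max_{\log(N/k)\le2^j}|X_n|>K+\eta2^{j-1}\Big)\le\frac{C2^j}{(K+\eta2^{j-1})^2}.
\]
The sum over $j$ tends to zero as $K\to\infty$, uniformly in $N$. This gives the bounds on $\pi^N$.

Finally, for $n\ge1$ the pair $(G_n,b_n)$ has a law that depends only on $k$. So we may take these pairs from one infinite sequence indexed by $k$. The fourth moments of $G_n/(\theta k)-1$ and $b_n-\frac12$ are $O(k^{-2})$. By the Borel--Cantelli lemma, $a_n^2/k\to\beta/8$ almost surely as $k\to\infty$. The remaining claims follow.
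\end{proof}

\begin{theorem}\label{th:hard}
Almost surely $\D$ is an entire function of order at most $2/3$, and
\[
\D(z)=\prod_{j\ge1}\Big(1-\frac z{\Lambda_j}\Big),\qquad 0<\Lambda_1\le\Lambda_2\le\cdots,
\]
with infinitely many factors. As $N\to\infty$, $\D_N$ converges in law to $\D$, locally uniformly in $\mathbb C$. Jointly with this convergence, for every fixed $r$,
\[
(N^2x_1,\dots,N^2x_r)\longrightarrow(\Lambda_1,\dots,\Lambda_r).
\]
\end{theorem}
\begin{proof}
Start from any subsequence. By tightness and Skorokhod's representation, we may assume along a further subsequence that the limits in Lemma \ref{lem:pi} hold almost surely, that $G_0\to\gamma$, and that $K_N$ is bounded. Here $\gamma$ is independent of $W$, because $G_0$ is independent of the other variables. Fix such a realization. Dominated convergence gives $y^N(s)\to y(s)$, and the density of $m^N$ converges pointwise to that of $m$.

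Since $\eta\le\kappa$, \eqref{KN} gives
\[
y^N(s_i)-y^N(s_{i-1})\le C(\hat s_i-\hat s_{i-1})\,\hat s_i^{\kappa-\eta}.
\]
Square this and multiply by the density of $m^N$ at $s_i$. The result is at most
\[
C(\hat s_i-\hat s_{i-1})^2\,\hat s_i^{-1-4\eta}\le C(\hat s_i-\hat s_{i-1})^{1/2}.
\]
The same bound holds with the mass of the atom when $s_i=1$. The increments $\hat s_i-\hat s_{i-1}$ sum to at most $1$. So the $r$-th integrand in Lemma \ref{lem:DN} is at most $C^rr^{-r/2}$, with respect to the $r$-th power of $ds+\delta_1$.

By dominated convergence, each coefficient of $\D_N$ tends to the corresponding coefficient of $\D$. All these coefficients are bounded in modulus by $2C^rr^{-r/2}/(r-1)!$. Hence $\D_N\to\D$ locally uniformly, and $\D$ has order at most $2/3$.

No coefficient of $\D$ vanishes, so $\D$ is not a polynomial. Hadamard's theorem gives the product formula with infinitely many zeros. Since $\D(0)=1$, Hurwitz's theorem shows that these zeros are positive and that $N^2x_j\to\Lambda_j$ for each $j$. The limit law does not depend on the subsequence, which completes the proof.
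\end{proof}

\begin{remark}
Let $\mathfrak m$ be the image of $m$ under $s\mapsto y(s)$. Iterating the equation
\[
\phi(y)=y^2-z\int(y-y')_+^2\,\phi(y')\,\mathfrak m(dy')
\]
gives $\phi''(y(1)+0)=2\D(z)$. Thus the $\Lambda_j$ are the eigenvalues of the \emph{random cubic string}
\[
-\phi'''=2\Lambda\,\phi\,\mathfrak m,\qquad \phi(0)=\phi'(0)=0,\qquad \phi''(y(1)+0)=0 .
\]
It takes the place of the second-order operator of \cite{RR}. The end mass $1/\gamma$ has no counterpart there.
\end{remark}

The constant \eqref{Z} allows us to pass from laws to densities. Write $\E_\alpha$ for the expectation in Definition \ref{def:string} with parameter $\alpha$, and put
\[
C_\alpha=\frac{\theta^{2\alpha}\,\Gamma(\theta)}{\Gamma(\alpha)\,\Gamma(2\alpha+\theta)} .
\]

\begin{coro}\label{cor:dens}
On $0<u_1<\cdots<u_r$, the vector $(\Lambda_1,\dots,\Lambda_r)$ has the density
\[
\prod_{i=1}^{r}\big(C_{\alpha+(i-1)\theta}\,u_i^{\alpha-1}\big)\;\frac{\Delta(u)^\beta}{\Sigma(u)^\theta}\;\E_{\alpha+r\theta}\Big[\mathbf 1_{\{\Lambda_1>u_r\}}\prod_{i=1}^r\frac{\D(u_i)^\beta}{\D(-u_i)^{\theta}}\Big].
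\]
In particular the $\Lambda_j$ are almost surely distinct, and $\mathbb P(\Lambda_1\le\varepsilon)\sim C_\alpha\varepsilon^\alpha/\alpha$ as $\varepsilon\to0$.
\end{coro}
\begin{proof}
For $x_j>x_i$ write
\[
(x_j-x_i)^\beta(x_j+x_i)^{-\theta}=x_j^\theta\,(1-x_i/x_j)^\beta(1+x_i/x_j)^{-\theta}.
\]
Use this for $i\le r<j$, and integrate \eqref{bures} over $x_{r+1},\dots,x_N$. We find that $(N^2x_1,\dots,N^2x_r)$ has a density of the stated form, with three changes. There is a factor $e^{-\sum u_i/N^2}$. The expectation is over the ensemble of size $N-r$ with parameter $\alpha+r\theta$, rescaled by $N^2$. The constant is $N^{-2r\alpha-\theta r(r-1)}Z_{N-r}(\alpha+r\theta)/Z_N(\alpha)$.

By \eqref{Z},
\[
\frac{Z_{N-1}(\alpha+\theta)}{Z_N(\alpha)}=\frac{\Gamma(\theta)\,\Gamma(2\alpha+\theta N)}{\Gamma(\theta N)\,\Gamma(\alpha)\,\Gamma(2\alpha+\theta)}\sim C_\alpha N^{2\alpha},
\]
so the constant has the stated limit. The functional under the expectation takes values in $[0,1]$. It is continuous, because it tends to zero as $\Lambda_1\downarrow u_r$. Theorem \ref{th:hard} thus gives pointwise convergence of the densities. They are dominated by $C\Delta^\beta\Sigma^{-\theta}\prod u_i^{\alpha-1}$, which is integrable on bounded sets. This identifies the limit law. For $r=1$ the expectation tends to $1$ as $u_1\to0$, which gives the last claim.
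\end{proof}

\subsection{At the soft edge}
The matrix $L$ is far from symmetric, so the variational argument of \cite{RRV} does not apply directly. We conjugate $L$ by a diagonal matrix and then work with nonsymmetric coercive forms.

If every $b_n$ is replaced by $\frac12$, the matrix $T+E$ in \eqref{DTD} becomes a Toeplitz matrix with symbol
\[
\sigma(z)=1+2\sum_{j\ge1}z^j+\frac{z^{-1}-z}4=\frac{(1+z)^3}{4z(1-z)}.
\]
At $z_0=2-\sqrt3$ we have
\[
\sigma_0:=\sigma(z_0)=\tfrac{3\sqrt3}2,\qquad (z\partial_z)\log\sigma=0,\qquad (z\partial_z)^2\log\sigma=1 .
\]
So the coefficients $\mathsf p_j$ of $\sigma(z_0z)/\sigma_0$ form a probability distribution on $\mathbb Z$. It has mean $0$, variance $1$ and exponential tails.

Put $h=(N/2)^{1/3}$, $\rho_n=\theta N/G_n$ and $\mathsf K_{mn}=z_0^{m-n}(T+E)_{mn}/\sigma_0$. By \eqref{DTD}, the numbers
\begin{equation}\label{lamN}
\lambda_j^N=2h^2\Big(1-\frac{x_{N+1-j}}{\sigma_0\theta N}\Big),\qquad 1\le j\le N,
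\end{equation}
are the eigenvalues of the problem $2h^2(\rho-\mathsf K)\phi=\lambda\rho\phi$.

We extend $\phi\in\mathbb C^N$ by zero, and identify it with the step function equal to $\phi_n$ on $[n/h,(n+1)/h)$. Let $t_n=n/h$ and $(\nabla\phi)_n=h(\phi_n-\phi_{n-1})$, and let $\|\cdot\|$ be the $L^2$ norm. On $\mathcal I=\{1\le n\le N/2\}$ put
\[
V_n=2h^2(\E\rho_n-1),\qquad \xi_n=2h^2(\rho_n-\E\rho_n).
\]
Outside $\mathcal I$ put $V_n=2h^2(\rho_n-1)$ and $\xi_n=0$. Finally let $\delta_n=b_n-\frac12$ and $Y_N(t)=h^{-1}\sum_{n\le ht}\xi_n$.

\begin{lemma}\label{lem:coef}
\begin{enumerate}
\item With probability tending to $1$, we have $\rho_n\ge\frac12$ and $1+V_n\ge\frac12(1+t_n)$ for all $n$. On the same event, $\rho_n\le3$ on $\mathcal I$ and $\rho_n\le2V_n/h^2$ outside $\mathcal I$.
\item For fixed $R$, $\rho_n\to1$ in probability and $V_n-t_n\to0$, uniformly in $0<t_n\le R$.
\item $\varepsilon_N=\max_nh|\delta_n|(1+V_n)^{-1/2}$ tends to zero in probability.
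\item $Y_N$ converges in law to $2\beta^{-1/2}W$, locally uniformly. The sequence
\[
Y_N^*=\sup_{j\ge0}\ (1+j)^{-1/4}\sup_{j\le t\le j+1}|Y_N(t)-Y_N(j)|
\]
is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\mathcal I$ we have $\E\rho_n=\theta N/(\alpha-1+\theta(N-n))$. Since $2h^2=N/h$, this gives
\[
V_n=t_n\frac N{N-n}(1+o(1))+O(h^{-1}).
\]
Exponential concentration of gamma variables shows that $\max_{\mathcal I}|\rho_n-\E\rho_n|\to0$ in probability. It also shows that, with probability tending to $1$, $\rho_n\ge\frac32$ for all $n\notin\mathcal I$. For such $n$ we get $V_n\ge h^2\ge t_n/2$. This proves (1) and (2).

For $n\ge1$ and $k=N-n$ we have $\E G_n^p\le C_pk^p$ and $\E\delta_n^{2p}\le C_pk^{-p}$. So every moment of $G_n\delta_n^2$ is bounded uniformly in $n$ and $N$, including $n=0$. Hence $\max_nG_n\delta_n^2\le N^{1/6}$ with probability tending to $1$. By (1), on this event
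\[
h^2\delta_n^2=\frac{h^2}{\theta N}\,\rho_nG_n\delta_n^2\le CN^{-1/6}(1+V_n),
\]
which is (3).

The $\xi_n$ are independent and centred, and $\E\xi_n^8\le Ch^4$. Also $\E\xi_n^2=(4h/\beta)(1+o(1))$ uniformly in $0<t_n\le R$. The functional central limit theorem gives the convergence of $Y_N$. By the inequalities of Doob and Rosenthal, the inner supremum in $Y_N^*$ has a bounded eighth moment. Therefore $\E(Y_N^*)^8\le C\sum_j(1+j)^{-2}$.
\end{proof}

By Skorokhod's representation, every subsequence has a further subsequence along which all of this holds almost surely. That is, (1) holds for large $N$, the limits hold pathwise, and $Y_N^*$ is bounded. We fix such a realization, and from now on constants may depend on it. Define
\[
\mathfrak a_N(\phi,\psi)=2h^2\int\big((\rho-\mathsf K)\phi\big)\bar\psi,\qquad \|\phi\|_*^2=\|\nabla\phi\|^2+\int(1+V)|\phi|^2 .
\]

\begin{lemma}\label{lem:form}
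There is a kernel $\chi$ on $\mathbb Z$, independent of $N$, with exponential tails and sum $1$, such that
\begin{equation}\label{split}
\mathfrak a_N(\phi,\psi)=\int(\chi*\nabla\phi)\overline{\nabla\psi}+\int(V+\xi)\phi\bar\psi+o(1)\|\phi\|_*\|\psi\|_* ,
\end{equation}
where $o(1)$ is uniform in $\phi,\psi$. Moreover, there are $\lambda_0,c>0$ such that for large $N$
\begin{equation}\label{coer}
\operatorname{Re}\mathfrak a_N(\phi,\phi)+\lambda_0\int\rho|\phi|^2\ge c\|\phi\|_*^2 .
\end{equation}
\end{lemma}
\begin{proof}
Write $\mathsf K=\mathsf P+\mathsf R$ with $\mathsf P_{mn}=\mathsf p_{m-n}$. Let $\chi$ have the symbol
\[
\hat\chi(\omega)=\frac{2\big(1-\sum_j\mathsf p_je^{ij\omega}\big)}{|1-e^{i\omega}|^2}.
\]
This function is real analytic, with $\hat\chi(0)=1$ and $\operatorname{Re}\hat\chi\ge\mathsf p_1+\mathsf p_{-1}>0$. By Parseval's identity, $2h^2(1-\mathsf P)$ contributes the first term of \eqref{split}. The second term comes from $2h^2(\rho-1)$.

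The only nonzero entries of $\mathsf R$ are $\mathsf R_{n-1,n}$ and $\mathsf R_{n,n-1}$. They are fixed multiples of
\[
e_n=(1-b_{n-1})b_n-\tfrac14=\tfrac12(\delta_n-\delta_{n-1})-\delta_n\delta_{n-1}.
\]
So we must bound $h\sum_ne_nF_n$, where $F_n=\phi_n\bar\psi_{n-1}$ or $F_n=\phi_{n-1}\bar\psi_n$. The product $\delta_n\delta_{n-1}$ contributes at most $\varepsilon_N^2\|\phi\|_*\|\psi\|_*$. Since $F_0=F_N=0$, summation by parts gives
\[
\sum_n(\delta_n-\delta_{n-1})F_n=\sum_n\delta_n(F_n-F_{n+1}).
\]
For the first choice of $F$ we have $h(F_{n+1}-F_n)=(\nabla\phi)_{n+1}\bar\psi_n+\phi_n\overline{(\nabla\psi)_n}$, and the second choice is symmetric. By the Cauchy--Schwarz inequality this part contributes at most $\varepsilon_N\|\phi\|_*\|\psi\|_*$. This proves \eqref{split}.

To bound the noise, sum by parts on each block $j<t_n\le j+1$. On a block, the maximum of $|\phi|^2$ is at most its mean plus its total variation. Adding the blocks and using Lemma \ref{lem:coef}(1), we get
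\[
\Big|\int\xi|\phi|^2\Big|\le CY_N^*\,\|\phi\|_*\,\|(1+t)^{1/4}\phi\|\le C\|\phi\|_*^{3/2}\|\phi\|^{1/2}.
\]
Young's inequality absorbs the right side into a small multiple of $\|\phi\|_*^2$ and a large multiple of $\|\phi\|^2$. Since $\rho\ge\frac12$, \eqref{coer} follows.
\end{proof}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the stochastic Airy operator $\mathcal H_\beta$ of Appendix \ref{app:airy}.

\begin{theorem}\label{th:soft}
For every fixed $r$, as $N\to\infty$,
\[
\bigg(2^{1/3}N^{2/3}\Big(1-\frac{4\,x_{N+1-j}}{3\sqrt3\,\beta N}\Big)\bigg)_{1\le j\le r}\longrightarrow(\lambda_1,\dots,\lambda_r)
\]
in law. In particular, the largest eigenvalue has Tracy--Widom fluctuations of index $\beta$.
\end{theorem}
\begin{proof}
The left side is $(\lambda_j^N)_{j\le r}$ from \eqref{lamN}. We keep the realization fixed above, and build $\mathcal H_\beta$ from its Brownian motion $W$. Enlarge $\lambda_0$ so that $\mathcal H_\beta+\lambda_0\ge1$, and put $\mathcal R=(\mathcal H_\beta+\lambda_0)^{-1}$.

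For $f\in L^2(0,\infty)$, \eqref{coer} gives a unique $\phi\in\mathbb C^N$ with
\begin{equation}\label{weak}
\mathfrak a_N(\phi,\psi)+\lambda_0\int\rho\phi\bar\psi=\int f\rho^{1/2}\bar\psi\qquad\text{for all }\psi\in\mathbb C^N .
\end{equation}
Set $\mathcal R_Nf=\rho^{1/2}\phi$. The operator $\mathcal R_N$ has finite rank. Its nonzero eigenvalues are the numbers $(\lambda_j^N+\lambda_0)^{-1}$, which are positive by \eqref{coer}. We claim that $\|\mathcal R_N-\mathcal R\|\to0$.

Let $f_N\to f$ weakly, and let $\phi_N$ solve \eqref{weak} for $f_N$. Lemma \ref{lem:coef}(1) gives $\int\rho|\phi_N|^2\le C\|\phi_N\|_*^2$, so $\|\phi_N\|_*$ is bounded by \eqref{coer}. Along a subsequence, $\phi_N\to\phi$ locally uniformly and in $L^2$, and $\nabla\phi_N\to\phi'$ weakly. The limit lies in the space $L^*$ of Appendix \ref{app:airy}. Indeed, $\phi(0)=0$ because $(\phi_N)_{-1}=0$.

The cells with $n\notin\mathcal I$ or $t_n>R$ contribute at most $C(h^{-2}+R^{-1})$ to $\int\rho|\phi_N|^2$. On the other cells $\rho\to1$ uniformly. Hence $\mathcal R_Nf_N=\rho^{1/2}\phi_N\to\phi$ in $L^2$.

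Now take $\psi\in C_c^\infty(0,\infty)$ and insert its samples $\psi(t_n)$ into \eqref{weak}. Their norms $\|\cdot\|_*$ are bounded. We use \eqref{split}, and sum by parts in the term containing $\xi$. Since $Y_N\to2\beta^{-1/2}W$ locally uniformly, the limit is
\[
\int\phi'\bar\psi'+\int(t+\lambda_0)\phi\bar\psi-\frac2{\sqrt\beta}\int W\,(\phi\bar\psi)'=\int f\bar\psi .
\]
Thus $\phi=\mathcal Rf$, and so $\mathcal R_Nf_N\to\mathcal Rf$ in $L^2$. As $\mathcal R$ is compact, also $\mathcal Rf_N\to\mathcal Rf$. Every bounded sequence in $L^2$ has a weakly convergent subsequence, so the claim follows.

Under norm convergence the spectrum is upper semicontinuous, and isolated eigenvalues converge with their algebraic multiplicities \cite[Ch.~IV, \S3]{Ka}. Therefore $\lambda_j^N\to\lambda_j$ for each $j$. The limit law does not depend on the subsequence, and the theorem is proved.
\end{proof}

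\subsection{For random density matrices}
By homogeneity, the numbers $\hat x_j=x_j/\sum_ix_i$ have a density proportional to $\Delta^\beta\Sigma^{-\theta}\prod\hat x_j^{\alpha-1}$ on the simplex. For $\alpha=\frac12$ and $\beta=1,2,4$ they are the eigenvalues of a Bures random state.

\begin{coro}\label{cor:state}
For all $\alpha,\beta>0$ and fixed $r$, the following limits hold in law:
\begin{gather*}
\Big(\frac\beta4N^4\,\hat x_j\Big)_{j\le r}\longrightarrow(\Lambda_j)_{j\le r},\\
\bigg(2^{1/3}N^{2/3}\Big(1-\frac{N\hat x_{N+1-j}}{3\sqrt3}\Big)\bigg)_{j\le r}\longrightarrow(\lambda_j)_{j\le r}.
\end{gather*}
\end{coro}
\begin{proof}
The trace $\sum_ix_i=\sum_nG_n$ has the law $\mathrm{Gamma}(N\alpha+\beta N(N-1)/4)$. It equals $\frac\beta4N^2(1+O(N^{-1}))$ in probability. The relative error is negligible on the scales of Theorems \ref{th:hard} and \ref{th:soft}.
\end{proof}

\begin{remark}
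We have $C_{1/2}=1/\sqrt\pi$ for every $\beta$. So for states of full rank, $\mathbb P(\Lambda_1\le\varepsilon)\sim2\sqrt{\varepsilon/\pi}$ in all three symmetry classes.
\end{remark}

\section{Conclusion and discussions}\label{sec:conc}

The PSOPs of a discrete measure provide coordinates in which the Bures $\beta$-ensemble, together with its auxiliary masses, is a product measure. This gives a matrix model for every $\beta>0$, and from it the limits at both edges. For real and quaternionic states these limits appear to be new. For complex states, Theorem \ref{th:hard} represents the hard edge of \cite{FL} by a random operator.

Several problems are not treated here. We have kept $\alpha$ fixed, and we have not studied the bulk, where one expects the $\mathrm{Sine}_\beta$ process. Lemmas \ref{lem:jac} and \ref{lem:bij} apply to any potential, but the coordinates are then no longer independent. Universality of the random cubic string for general $\beta$ would therefore need a further argument. It would also be useful to describe the law of $\Lambda_1$ by a diffusion, as is done in \cite{RR} for the Laguerre ensemble.

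\appendix

\section{Formulae for Pfaffians}\label{app:pf}

We use Hirota's notation, in which $\Pf(i_1,\dots,i_{2n})$ is the Pfaffian of the skew-symmetric matrix with entries $\Pf(i_r,i_s)$. It is alternating in the indices, and
\[
\Pf(i_1,\dots,i_{2n})=\sum_{r=1}^{2n-1}(-1)^{r+1}\Pf(i_1,\dots,\widehat{i_r},\dots,i_{2n-1})\Pf(i_r,i_{2n}).
\]
For $I\subset\{1,\dots,N\}$ let $\Omega_I$ be the matrix $\big((x_j-x_i)/(x_i+x_j)\big)_{i,j\in I}$. If $|I|$ is odd, border it by a first row $(0,1,\dots,1)$ and the corresponding first column.

De Bruijn's formula \cite{dB} for the measure $\mu$ states that
\[
\tau_n=\sum_{|I|=n}\Pf(\Omega_I)\,\Delta(x_I)\prod_{i\in I}w_i .
\]
Schur's identity \cite{Sc} states that $\Pf(\Omega_I)=\Delta(x_I)/\Sigma(x_I)$. Both hold for either parity of $n$. Together they give
\begin{equation}\label{tau-sum}
\tau_n=\sum_{|I|=n}\frac{\Delta(x_I)^2}{\Sigma(x_I)}\prod_{i\in I}w_i .
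\end{equation}

\section{The stochastic Airy operator}\label{app:airy}

The following facts are from \cite[Section 2]{RRV}. Let $L^*$ be the Hilbert space of functions on $[0,\infty)$ with $\phi(0)=0$ and
\[
\|\phi\|_{L^*}^2=\int\big(|\phi'|^2+(1+t)|\phi|^2\big)\,dt<\infty .
\]
It contains $C_c^\infty(0,\infty)$ as a dense subspace and is compactly embedded in $L^2$. For a standard Brownian motion $W$, the form
\[
\mathfrak a(\phi,\psi)=\int\phi'\bar\psi'+\int t\,\phi\bar\psi-\frac2{\sqrt\beta}\int W\,(\phi\bar\psi)'
\]
almost surely extends continuously from $C_c^\infty(0,\infty)$ to $L^*$. There are random constants $c,C>0$ with
\[
c\|\phi\|_{L^*}^2-C\|\phi\|^2\le\mathfrak a(\phi,\phi)\le C\|\phi\|_{L^*}^2 .
\]
The form therefore defines a self-adjoint operator
\[
\mathcal H_\beta=-\frac{d^2}{dt^2}+t+\frac2{\sqrt\beta}W'(t),
\]
which is bounded below and has compact resolvent. The law of $-\lambda_1$, where $\lambda_1$ is its lowest eigenvalue, is the Tracy--Widom law of index $\beta$ in the normalization of \cite{RRV}.

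\end{document}
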